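# A short proof of the diffusion limit for limited processor sharing queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Dai and Zwart showed that the measure-valued state of a limited processor sharing queue converges in heavy traffic to a deterministic function of a reflected Brownian motion. We give a short, self-contained proof under the same assumptions. The proof follows a single object, the measure that records when jobs enter service on the clock of attained service. Every limit of shifts of this measure solves a complementarity equation on the whole real line, and the only solution of that equation is a multiple of Lebesgue measure.

## 1. Introduction

This paper gives a new proof of the heavy traffic limit theorem for the *limited processor sharing* (LPS) queue. In this model one server divides its capacity equally among at most $K$ jobs, and any further jobs wait in order of arrival. The case $K=1$ is the first-come-first-served queue, and the case $K=\infty$ is the processor sharing (PS) queue. A finite limit models computer systems that restrict the number of concurrent tasks in order to control switching overhead.

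For the PS queue, the fluid limit is due to Gromoll, Puha and Williams [7], its long-time behavior to Puha and Williams [11], and the diffusion limit to Gromoll [6]. For the LPS queue, Zhang, Dai and Zwart established the fluid limit in [15] and the diffusion limit in [16]. The central step in [16] is a *state-space collapse*: the whole state is asymptotically a function of the workload. Gupta and Zhang [8] follow the same outline for state-dependent service rates. We know of no other route to the theorem.

The proof in [16] uses the framework of Bramson [2] and Williams [14]. It rests on the existence and uniqueness theory of [15]. It obtains uniform convergence of fluid solutions to equilibrium from a comparison argument and a uniform key renewal theorem. It obtains precompactness of measure-valued paths from empirical process theory, compact containment, asymptotic regularity and oscillation bounds.

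None of these ingredients is needed below, and no result of [15] or [16] is used. Three observations replace them.

1. On the clock of attained service, the state of the server is asymptotically a convolution with the measure of admissions. This measure has bounded mass on unit intervals, so Helly's theorem gives all the compactness we need.
2. An equilibrium initial state is the state left by admissions at a constant rate throughout the past. Every limit can therefore be defined on the whole line, and times near zero need no separate treatment.
3. At every moment, either the server is full or it holds all the work. On the whole line, this condition alone determines the admission measure (Theorem 3.1). One argument covers workloads below, at and above the level where the buffer begins to fill.

Several ideas come from earlier work. The change of clock is standard for PS queues [5, 7] and is applied to the LPS fluid model in [15, 16]. Our identity (3.4) is a two-sided form of the key integral equation of those papers. Studying a diffusion-scaled process through limits on short windows is the idea of [2]. Shifting a measure, extracting a limit and identifying it by the Choquet–Deny lemma [3] is the pattern of Feller's proof of the renewal theorem [4, Chapter XI]. A different monotone functional, a relative entropy, is used for the PS fluid model in [12].

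Section 2 presents the model and the results. Section 3 solves the two-sided fluid model. Section 4 approximates the state of the server by a convolution, and Section 5 proves state-space collapse. The Appendix contains a proof of the Choquet–Deny lemma.

### 1.1. Notation

Let $\mathbf M$ be the space of finite Borel measures on $\mathbb R_+=[0,\infty)$, with the Prohorov metric $\mathbf d$, which metrizes weak convergence. On $\mathbf M\times\mathbf M$, $\mathbf d$ is the larger of the two coordinate distances. We write $\langle g,\mu\rangle=\int g\,d\mu$, $\chi(x)=x$ and $\chi^+(x)=x^+$. The symbol $\Rightarrow$ denotes convergence in distribution, in the Skorohod $J_1$ topology for processes.

For a function $h$ and a measure $\mu$, put $h*\mu(u)=\mu*h(u)=\int h(u-s)\,\mu(ds)$. Two functions are convolved with respect to Lebesgue measure. A measure $m$ on $\mathbb R$ is *translation bounded* if $\sup_a m([a,a+1])<\infty$. A *block* is a finite set of consecutive integers.

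Besides the continuous mapping, random time change and converging-together theorems [1], we use two classical results.

* **Donsker's theorem for arrays** [10]. For each $r$, let $\zeta^r_1,\zeta^r_2,\dots$ be i.i.d. with mean zero. Suppose that the family $\{(\zeta^r_1)^2\}$ is uniformly integrable and that $\operatorname{Var}\zeta_1^r\to\sigma^2\ge0$. Then $r^{-1}\sum_{i\le r^2t}\zeta_i^r$ converges in distribution to a Brownian motion with variance $\sigma^2$.
* **Helly's theorem.** A sequence of measures on $\mathbb R$ that is bounded on each compact set has a vaguely convergent subsequence. Along it, the integrals of a bounded, compactly supported Borel function converge whenever the function is continuous almost everywhere for the limit measure.

## 2. Model and main results

### 2.1. The limited processor sharing queue

Consider a $G/GI/1$ queue with a unit-rate server and sharing limit $K$. Let $Q(t)$ and $Z(t)$ be the numbers of jobs waiting and in service, taken right continuous. With $X=Q+Z$, the policy requires $Z=X\wedge K$. Let $E(t)$ count the arrivals in $(0,t]$.

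The jobs waiting at time zero are numbered $-Q(0)+1,\dots,0$, and later arrivals are numbered $1,2,\dots$. Job $i$ has size $v_i$, where $\{v_i\}_{i\in\mathbb Z}$ is i.i.d. The jobs initially in service have arbitrary residual sizes. Jobs enter service in the order of their numbers. Thus $B(t)=E(t)-Q(t)$ is the number of the last job admitted by time $t$, and job $i>B(0)$ is admitted at time $\tau_i=\inf\{t:B(t)\ge i\}$.

Define the *service clock*
$$
S(t)=\int_0^t\frac{ds}{Z(s)\vee1}.
$$
A job that is in service throughout $[s,t]$ receives $S(t)-S(s)$ units of service. In [16] the clock stops while the system is empty. Letting it run changes no job's service and makes $S$ invertible.

The state is the pair $(\mathcal Q(t),\mathcal Z(t))\in\mathbf M\times\mathbf M$. Here $\mathcal Q(t)=\sum_{B(t)<i\le E(t)}\delta_{v_i}$ describes the buffer, and $\mathcal Z(t)$ has a unit atom at the residual size of each job in service. We have $\mathcal Z(t)(\{0\})=0$, and for every Borel $f\ge0$ that vanishes on $(-\infty,0]$,
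$$
\langle f,\mathcal Z(t)\rangle=\langle f(\cdot-S(t)),\mathcal Z(0)\rangle+\sum_{B(0)<i\le B(t)}f\big(v_i-S(t)+S(\tau_i)\big).\tag{2.1}
$$
The workload is $W(t)=\langle\chi,\mathcal Q(t)+\mathcal Z(t)\rangle$. Since either the server is full or the buffer is empty,
$$
\min\big\{K-Z(t),\ W(t)-\langle\chi,\mathcal Z(t)\rangle\big\}=0.\tag{2.2}
$$

### 2.2. Main results

Take a sequence of such queues indexed by $r\to\infty$. The $r$th queue has sharing limit $K^r$ and job size law $\nu^r$. From now on, $K$ and $\nu$ denote limits of these parameters. A hat denotes diffusion scaling, as in $\hat{\mathcal Z}^r(t)=r^{-1}\mathcal Z^r(r^2t)$ and $\hat W^r(t)=r^{-1}W^r(r^2t)$.

The assumptions are those of [16]. For some $p>0$,
$$
\frac{E^r(r^2\cdot)-\lambda^rr^2\cdot}{r}\Rightarrow E^*(\cdot),\qquad\lambda^r\to\lambda>0,\tag{2.3}
$$
$$
\mathbf d[\nu^r,\nu]\to0,\qquad\nu\text{ has no atoms},\qquad\lim_{n\to\infty}\sup_r\int_{[n,\infty)}x^{4+2p}\,\nu^r(dx)=0,\tag{2.4}
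$$
$$
K^r/r\to K>0,\qquad r\big(1-\lambda^r\langle\chi,\nu^r\rangle\big)\to\theta>0,\tag{2.5}
$$
$$
\begin{aligned}
(\hat{\mathcal Q}^r(0),\hat{\mathcal Z}^r(0))&\Rightarrow(\xi^*,\mu^*),\\
\langle\chi^{1+p},\hat{\mathcal Q}^r(0)+\hat{\mathcal Z}^r(0)\rangle&\Rightarrow\langle\chi^{1+p},\xi^*+\mu^*\rangle<\infty.
\end{aligned}\tag{2.6}
$$
Here $E^*$ is a driftless Brownian motion with variance $\lambda c_a^2$. As usual in this model, the arrival process is independent of the job sizes. If $(\xi^*,\mu^*)$ is random, the initial state is understood to be independent of the arrivals and their sizes. These conventions serve only to identify the law of the workload limit.

Let $\beta$ and $c_s^2$ be the mean and the squared coefficient of variation of $\nu$. Note that $\lambda\beta=1$. Put $w^*=\langle\chi,\xi^*+\mu^*\rangle$. The following result is classical [9], and we include its proof.

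**Proposition 2.1.** *Under (2.3)–(2.6), $\hat W^r\Rightarrow W^*$, where $W^*$ is a reflected Brownian motion started at $w^*$, with drift $-\theta$ and variance $\beta(c_a^2+c_s^2)$.*

*Proof.* Write $\beta^r=\langle\chi,\nu^r\rangle$. The server never idles while work is present. Hence $\hat W^r$ is the image, under the continuous reflection map $x\mapsto x(t)-\inf_{s\le t}(x(s)\wedge0)$, of
$$
\hat W^r(0)+\frac1r\sum_{i=1}^{E^r(r^2t)}(v_i^r-\beta^r)+\beta^r\,\frac{E^r(r^2t)-\lambda^rr^2t}{r}-r(1-\lambda^r\beta^r)t.
$$
Since $0\le\chi-\chi\wedge n\le n^{-p}\chi^{1+p}$, (2.6) gives $\hat W^r(0)\Rightarrow w^*$. By Donsker's theorem, the time change $r^{-2}E^r(r^2t)\Rightarrow\lambda t$ and (2.3), the two middle terms converge jointly to independent Brownian motions with variances $\lambda\beta^2c_s^2$ and $\lambda\beta^2c_a^2$. The last term converges to $-\theta t$. ∎

Let $\nu_e$ be the probability measure with density $\nu((x,\infty))/\beta$ on $\mathbb R_+$, and let $\beta_e$ be its mean.

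**Definition 2.1** ([16]). The *lifting map* $\Delta_{K,\nu}:\mathbb R_+\to\mathbf M\times\mathbf M$ is
$$
\Delta_{K,\nu}w=\Big(\frac{(w-K\beta_e)^+}{\beta}\,\nu,\ \frac{w\wedge K\beta_e}{\beta_e}\,\nu_e\Big).
$$

As in [16], the main result requires that
$$
(\xi^*,\mu^*)=\Delta_{K,\nu}w^*.\tag{2.7}
$$
This condition is necessary, because convergence in the $J_1$ topology implies convergence at time zero. It also implies the remaining assumption of [16], that $\mu^*$ has no atoms.

**Theorem 2.1** ([16, Theorem 2.1]). *Under (2.3)–(2.7),*
$$
(\hat{\mathcal Q}^r(\cdot),\hat{\mathcal Z}^r(\cdot))\Rightarrow\Delta_{K,\nu}W^*(\cdot)\qquad\text{as }r\to\infty.
$$

Total mass is continuous on $\mathbf M$, so the limit of the system size follows.

**Corollary 2.1.** *Under (2.3)–(2.7),*
$$
\hat X^r\Rightarrow\frac{(W^*-K\beta_e)^+}{\beta}+\frac{W^*\wedge K\beta_e}{\beta_e}.
$$

### 2.3. Outline of proof

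Theorem 2.1 reduces to the following state-space collapse.

**Theorem 2.2** ([16, Theorem 2.2]). *Under (2.3)–(2.7), for every $T>0$,*
$$
\sup_{0\le t\le T}\mathbf d\big[(\hat{\mathcal Q}^r(t),\hat{\mathcal Z}^r(t)),\ \Delta_{K,\nu}\hat W^r(t)\big]\Rightarrow0.
$$

*Proof of Theorem 2.1.* The lifting map is continuous, so Proposition 2.1 gives $\Delta_{K,\nu}\hat W^r\Rightarrow\Delta_{K,\nu}W^*$. Now apply Theorem 2.2 and the converging-together theorem. ∎

We prove Theorem 2.2 by contradiction. We choose times at which collapse fails and center the service clock there. Near those times the workload is asymptotically constant. Proposition 4.1 turns (2.2) into an equation for the limiting admission measure, and Theorem 3.1 solves that equation.

## 3. Equilibrium for the two-sided fluid model

For $a\ge0$ let $\bar F(a)=\nu((a,\infty))$ and $\bar F_e(a)=\nu_e((a,\infty))$. Set both functions to zero for $a<0$. Their integrals are $\beta$ and $\beta_e$.

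Suppose that fluid enters service according to a measure $m$ on the service clock. At clock time $u$, the amount of fluid in service is then $\bar F*m(u)$, and the work it carries is $\beta\bar F_e*m(u)$. This leads to the following analogue of (2.2).

**Definition 3.1.** A translation bounded measure $m$ on $\mathbb R$ is a *two-sided fluid solution* with workload $w\ge0$ if the functions
$$
y=K-\bar F*m,\qquad q=w/\beta-\bar F_e*m
$$
satisfy $\min\{y,q\}=0$ Lebesgue almost everywhere.

Here $y$ is the unused room in the server and $q$ is the buffer content.

**Theorem 3.1.** *A two-sided fluid solution with workload $w$ equals $c$ times Lebesgue measure, where*
$$
c=\frac{w\wedge K\beta_e}{\beta\beta_e}.\tag{3.1}
$$

*Proof.* For bounded measurable $h$, Fubini's theorem gives $\bar F*h(u)=\int\nu(dv)\int_{u-v}^uh(s)\,ds$, and likewise for $\bar F_e$ and $\nu_e$. Hence $\bar F*h$ and $\bar F_e*h$ are Lipschitz, and almost everywhere
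$$
(\bar F*h)'=h-\nu*h,\qquad(\bar F_e*h)'=h-\nu_e*h.\tag{3.2}
$$
After changing $y$ and $q$ on a null set, we may assume that $0\le y\le K$, $0\le q\le w/\beta$ and $yq=0$ everywhere.

*Step 1: a monotone function.* Let $\Phi=\bar F*\bar F_e*m$. Convolution is commutative, so
$$
Y:=\bar F_e*y=K\beta_e-\Phi,\qquad R:=\bar F*q=w-\Phi.\tag{3.3}
$$
The nonnegative functions $Y$ and $R$ therefore differ by a constant. By (3.2),
$$
y-\nu_e*y=Y'=R'=q-\nu*q\qquad\text{a.e.}\tag{3.4}
$$
The left side is nonpositive where $y=0$, and the right side is nonpositive where $q=0$. Every point is of one of these two kinds. Thus $Y$ and $R$ are nonincreasing.

*Step 2: $\Phi$ is constant.* By (3.3), it suffices to show that $Y\equiv0$ or $R\equiv0$. Suppose that $Y(u_0)=2\delta>0$ for some $u_0$. Since $\bar F>0$ wherever $\bar F_e>0$, dominated convergence gives a constant $C>0$ such that
$$
K\int_0^\infty\big(\bar F_e(a)-C\bar F(a)/\beta\big)^+da\le\delta.
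$$
Recall that $\bar F/\beta$ is the density of $\nu_e$ and that $0\le y\le K$. For $u\le u_0$ we obtain
$$
2\delta\le Y(u)\le C\,(\nu_e*y)(u)+\delta,
$$
so $\nu_e*y(u)\ge\delta/C$.

Let $A=\{u\le u_0:q(u)>0\}$. On $A$ we have $y=0$, so (3.4) gives $Y'\le-\delta/C$ almost everywhere on $A$. Since $Y$ is bounded and nonincreasing, $A$ has finite Lebesgue measure. As $\bar F\le1$, it follows that for $u\le u_0$,
$$
R(u)\le\frac w\beta\,\operatorname{Leb}\big(A\cap(-\infty,u]\big),
$$
and the right side tends to zero as $u\to-\infty$. But $R$ is nonnegative and nonincreasing, so $R\equiv0$.

*Step 3: identification of $m$.* Let $\phi$ be continuous with compact support. Then $h=\phi*m$ and $h_1=\bar F_e*h$ are bounded and continuous. By Step 2, $\bar F*h_1=\phi*\Phi$ is constant, so (3.2) and continuity give $h_1=\nu*h_1$. The Choquet–Deny lemma (Lemma A.1) shows that $h_1$ is constant. Then (3.2) gives $h=\nu_e*h$, and the same lemma shows that $h$ is constant.

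As $\phi$ was arbitrary, $m$ is translation invariant, so it is $c$ times Lebesgue measure for some $c\ge0$. Definition 3.1 now reads $\min\{K-c\beta,\ w/\beta-c\beta_e\}=0$, which is (3.1). ∎

## 4. The service clock and preliminary estimates

Throughout this section, assume (2.3)–(2.7) and fix $T>0$.

### 4.1. The admission measure

The slope of $S^r$ lies between $1/K^r$ and $1$. Hence
$$
\gamma^r(u)=(S^r)^{-1}(u^+),\qquad u\in\mathbb R,
$$
is well defined and is Lipschitz with constant $K^r$. We read the system on the service clock by setting
$$
\bar{\mathcal Z}^r(u)=r^{-1}\mathcal Z^r(\gamma^r(u)),\qquad\bar W^r(u)=r^{-1}W^r(\gamma^r(u)).
$$
For $u\le0$ these equal their initial values. The clock reading at real time $r^2(T+1)$ is denoted by $U^r=S^r(r^2(T+1))$.

For $B^r(0)<i\le B^r(r^2(T+1))$, let $\sigma_i^r=S^r(\tau_i^r)$. These numbers lie in $(0,U^r]$ and are nondecreasing in $i$. The *admission measure* is
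$$
m^r(ds)=\frac{\hat Z^r(0)}{\beta}\,1_{\{s<0\}}\,ds+\frac1r\sum_i\delta_{\sigma_i^r}(ds).
$$
Its first term is a fictitious past, which will account for the jobs initially in service.

### 4.2. Preliminary estimates

With $\mathbb Q_+$ the nonnegative rationals, define two countable families of functions:
$$
\mathcal F=\{1_{(x,\infty)}:x\in\mathbb Q_+\}\cup\{\chi^+\},\qquad
\mathcal G=\{f(\cdot-a):f\in\mathcal F,\ a\in\mathbb Q_+\}\cup\{\chi^{2+p}\}.
$$
Also let
$$
e^r(x)=\big|\hat{\mathcal Z}^r(0)((x,\infty))-\hat Z^r(0)\bar F_e(x)\big|,\qquad x\ge0.
$$
The next lemma contains all the remaining probability in the proof.

**Lemma 4.1.** *Let $\Omega_0^r$ be events with $\limsup_r\mathbb P^r(\Omega_0^r)>0$. There are a constant $M$, a subsequence of indices $r$, and a sample point in $\Omega_0^r$ for each such $r$, along which the following hold with $N=(M+K+2)/\beta$.*

*(a) Each of $\hat Q^r(0)$, $\langle\chi^{1+p},\hat{\mathcal Z}^r(0)\rangle$, $r^{-2}E^r(r^2(T+1))$ and $\sup_{t\le T+1}\hat W^r(t)$ is at most $M$.*

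*(b) $\sup\{|\hat W^r(t)-\hat W^r(s)|:s,t\in[0,T+1],\ |t-s|\le r^{-1/2}\}\to0$.*

*(c) $\sup_{x\ge0}e^r(x)\to0$.*

*(d) For every $g\in\mathcal G$,*
$$
\max_I\Big|\frac1r\sum_{i\in I}\big(g(v_i^r)-\langle g,\nu\rangle\big)\Big|\to0,
$$
*where $I$ ranges over the blocks in $[-Mr^2,Mr^2]$ with at most $Nr$ elements.*

*Proof.* Pass to a subsequence on which $\mathbb P^r(\Omega_0^r)>2\eta$ for some $\eta>0$. The quantities in (a) are tight, by (2.3), (2.6) and Proposition 2.1. Choose $M$ so that (a) holds with probability at least $1-\eta$ for all large $r$.

We claim that the quantities in (b)–(d) tend to zero in probability. For (b), this holds because $W^*$ is continuous.

For (c), note that weak convergence to a measure without atoms implies uniform convergence of the tails. Hence the map $\mu\mapsto\sup_{x\ge0}|\mu((x,\infty))-\langle1,\mu\rangle\bar F_e(x)|$ is continuous at every multiple of $\nu_e$, and it vanishes there. Now use (2.6), (2.7) and the continuous mapping theorem.

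For (d), each $g\in\mathcal G$ has at most one discontinuity, and $g^2$ is bounded by a multiple of $1+\chi^{4+2p}$. By (2.4), the variables $g(v_1^r)^2$ are uniformly integrable, and the mean and variance of $g$ under $\nu^r$ converge to those under $\nu$. Apply Donsker's theorem to $g(v_i^r)-\langle g,\nu^r\rangle$, starting from the index $\lceil-Mr^2\rceil$. A sum over $I$, divided by $r$, is an increment of the scaled partial sum process over a time of at most $N/r$. These increments vanish uniformly in probability, because the limit process is continuous. Replacing $\langle g,\nu^r\rangle$ by $\langle g,\nu\rangle$ costs at most $N|\langle g,\nu^r\rangle-\langle g,\nu\rangle|$, which tends to zero. This proves the claim.

Finally, enumerate the countably many quantities in (b)–(d). Choose $r_n\uparrow\infty$ so that, with probability greater than $1-\eta$, the first $n$ of them are at most $1/n$ at index $r_n$. This event, the event in (a) and $\Omega_0^{r_n}$ have an intersection of positive probability. Choose the $n$th sample point in that intersection. ∎

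From now on we work along a deterministic sequence of sample paths satisfying (a)–(d), with $r$ large. By (a), every job that waits or is admitted by time $r^2(T+1)$ has its number in $[-Mr^2,Mr^2]$.

**Lemma 4.2.** *For all large $r$, the buffer holds at most $Nr$ jobs throughout $[0,r^2(T+1)]$, and every interval $[a,a+1]$ contains $\sigma_i^r$ for at most $Nr$ indices $i$. Consequently,*
$$
\sup_a m^r([a,a+1])\le2N.\tag{4.1}
$$

*Proof.* By (d) with $g=\chi^+$, any $\lfloor Nr\rfloor$ consecutive jobs in the above range have total size $(N\beta+o(1))r$, uniformly. This exceeds $(M+K+1)r$ for large $r$. A block of total size at most $(M+K+1)r$ therefore has at most $Nr$ elements.

The waiting jobs form a block of total size at most $Mr$. The jobs with $\sigma_i^r\in[a,a+1]$ also form a block, and they are admitted during a real time interval $[s,t]\subset[0,r^2(T+1)]$ with $t-s\le K^r$. Their work is either done during $[s,t]$ or still present at time $t$. Their total size is thus at most $K^r+W^r(t)\le(M+K+1)r$.

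For (4.1), note also that $\hat Z^r(0)/\beta\le(K+1)/\beta\le N$. ∎

### 4.3. Approximation by a convolution

For $f\in\mathcal F$, let $\varphi_f(a)=\langle f(\cdot-a),\nu\rangle$ for $a\ge0$, and let $\varphi_f(a)=0$ for $a<0$. For $a\ge0$,
$$
\varphi_{1_{(x,\infty)}}(a)=\bar F(x+a),\qquad\varphi_{\chi^+}(a)=\beta\bar F_e(a).
$$
In both cases $\varphi_f$ is nonincreasing and uniformly continuous on $[0,\infty)$, and
$$
\int_a^\infty\varphi_f(s)\,ds=\beta\,\langle f(\cdot-a),\nu_e\rangle,\qquad a\ge0.\tag{4.2}
$$
Put $\kappa=\langle\chi^{2+p},\nu\rangle$. For $a\ge1$ and $v\ge0$,
$$
f(v-a)\le v1_{\{v>a\}}\le v^{2+p}a^{-1-p},\qquad\text{so}\qquad\varphi_f(a)\le\kappa a^{-1-p}.\tag{4.3}
$$

**Proposition 4.1.** *For every $f\in\mathcal F$,*
$$
\sup_{-\infty<u\le U^r}\big|\langle f,\bar{\mathcal Z}^r(u)\rangle-\varphi_f*m^r(u)\big|\to0.
$$

*Proof.* Write $a_i=u-\sigma_i^r$. By (2.1) and (4.2), the difference inside the absolute value equals
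$$
\big\langle f(\cdot-u^+),\ \hat{\mathcal Z}^r(0)-\hat Z^r(0)\nu_e\big\rangle+\frac1r\sum_{i:\,a_i\ge0}\big[f(v_i^r-a_i)-\varphi_f(a_i)\big].\tag{4.4}
$$

*Initial jobs.* The absolute value of the first term is at most $e^r(x+u^+)$ if $f=1_{(x,\infty)}$, and at most $\int_{u^+}^\infty e^r(x)\,dx$ if $f=\chi^+$. By (a) and Markov's inequality,
$$
e^r(x)\le Mx^{-1-p}+(K+1)\bar F_e(x),\qquad x>0,\tag{4.5}
$$
and this bound is integrable on $[1,\infty)$. Together with (c), dominated convergence shows that the first term of (4.4) tends to zero uniformly in $u$.

*Jobs admitted long ago.* For each integer $k\ge0$, the indices with $a_i\in[k,k+1)$ form a block with at most $Nr$ elements, by Lemma 4.2. Let $k\ge1$, and use (4.3) together with (d) for $g=\chi^{2+p}$. For large $r$, uniformly in $k$ and $u$, this block contributes at most $(2N\kappa+1)k^{-1-p}$ in absolute value. So for any integer $L\ge1$, the indices with $a_i\ge L$ contribute at most
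$$
(2N\kappa+1)\sum_{k\ge L}k^{-1-p}.
$$

*Recently admitted jobs.* At most $LNr$ indices have $a_i\in[0,L)$. Fix an integer $n\ge1$ and divide $[0,L)$ into $Ln$ cells $[a,a')$ of length $1/n$. Put
$$
\omega_n=\sup_{s\ge0}\big[\varphi_f(s)-\varphi_f(s+1/n)\big].
$$
If $a_i\in[a,a')$, the monotonicity of $f$ and $\varphi_f$ gives
$$
f(v_i^r-a')-\varphi_f(a')-\omega_n\ \le\ f(v_i^r-a_i)-\varphi_f(a_i)\ \le\ f(v_i^r-a)-\varphi_f(a)+\omega_n.
$$
The indices belonging to one cell form a block with at most $Nr$ elements, and the functions $f(\cdot-a)$ and $f(\cdot-a')$ lie in $\mathcal G$. Applying (d) to these finitely many functions shows that the indices with $a_i\in[0,L)$ contribute at most $LN\omega_n+o(1)$ in absolute value, uniformly in $u$.

Now let $r\to\infty$, then $n\to\infty$, and then $L\to\infty$. ∎

## 5. State-space collapse

*Proof of Theorem 2.2.* Suppose the theorem fails. Then for some $T,\varepsilon>0$, the events $\Omega_0^r$ on which the supremum exceeds $\varepsilon$ satisfy $\limsup_r\mathbb P^r(\Omega_0^r)>0$. Take the sample paths given by Lemma 4.1, and choose $t^r\in[0,T]$ with
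$$
\mathbf d\big[(\hat{\mathcal Q}^r(t^r),\hat{\mathcal Z}^r(t^r)),\ \Delta_{K,\nu}\hat W^r(t^r)\big]>\varepsilon.\tag{5.1}
$$
Put $u^r=S^r(r^2t^r)$. By (a), (4.1) and Helly's theorem, we may pass to a subsequence along which $\hat W^r(t^r)\to w$ and the shifted measures $m^r(u^r+\cdot)$ converge vaguely to a translation bounded measure $m$.

*The limit is a two-sided fluid solution.* Fix $u\in\mathbb R$ with $m(\{u\})=0$. This excludes only countably many points. Since $U^r-u^r\ge r^2/K^r\to\infty$, we have $u^r+u\le U^r$ for large $r$. Moreover,
$$
|\gamma^r(u^r+u)-r^2t^r|\le K^r|u|=O(r),
$$
so (b) gives $\bar W^r(u^r+u)\to w$.

For $f\in\mathcal F$, the function $s\mapsto\varphi_f(u-s)$ is bounded, and it is continuous except at $s=u$. By (4.1) and (4.3), its integral over $s<u-L$ against the shifted measures, or against $m$, tends to zero as $L\to\infty$, uniformly in large $r$. Vague convergence therefore gives $\varphi_f*m^r(u^r+u)\to\varphi_f*m(u)$. By Proposition 4.1,
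$$
\langle f,\bar{\mathcal Z}^r(u^r+u)\rangle\to\varphi_f*m(u),\qquad f\in\mathcal F.\tag{5.2}
$$
Divide (2.2) by $r$ and evaluate it at time $\gamma^r(u^r+u)$. Using (5.2) with $f=1_{(0,\infty)}$ and $f=\chi^+$, we obtain
$$
\min\big\{K-\bar F*m(u),\ w-\beta\bar F_e*m(u)\big\}=0.
$$
Thus $m$ is a two-sided fluid solution with workload $w$. By Theorem 3.1, it is $c$ times Lebesgue measure, with $c$ given by (3.1).

*The server.* In particular $m(\{0\})=0$, so (5.2) holds at $u=0$. With (4.2), it gives
$$
\langle f,\hat{\mathcal Z}^r(t^r)\rangle\to c\beta\,\langle f,\nu_e\rangle=\frac{w\wedge K\beta_e}{\beta_e}\,\langle f,\nu_e\rangle,\qquad f\in\mathcal F.\tag{5.3}
$$
This covers the tails at all rational points. It also covers the total mass, because $\hat{\mathcal Z}^r(t^r)$ does not charge $0$. Hence $\hat{\mathcal Z}^r(t^r)$ converges weakly to the second component of $\Delta_{K,\nu}w$.

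*The buffer.* Taking $f=\chi^+$ in (5.3) and subtracting from the workload gives
$$
\langle\chi,\hat{\mathcal Q}^r(t^r)\rangle\to w-(w\wedge K\beta_e)=(w-K\beta_e)^+.
$$
By Lemma 4.2, the waiting jobs form a block with at most $Nr$ elements. So (d) yields
$$
\langle f,\hat{\mathcal Q}^r(t^r)\rangle-\hat Q^r(t^r)\langle f,\nu\rangle\to0,\qquad f\in\mathcal F.
$$
The choice $f=\chi^+$ shows that the total mass $\hat Q^r(t^r)$ tends to $(w-K\beta_e)^+/\beta$. The indicators then give convergence of the tails at rational points. Hence $\hat{\mathcal Q}^r(t^r)$ converges weakly to the first component of $\Delta_{K,\nu}w$.

Since also $\Delta_{K,\nu}\hat W^r(t^r)\to\Delta_{K,\nu}w$, this contradicts (5.1). ∎

**Remark 5.1.** The authors of [16] expect a delayed form of their result to hold without (2.7). The same proof gives one: under (2.3)–(2.6) alone, Theorem 2.2 holds with the supremum taken over $[t_0,T]$, for any $t_0\in(0,T]$.

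Indeed, (2.7) was used only for Lemma 4.1(c), and (c) was used only to bound the first term of (4.4). By (4.5), that term tends to zero as $u\to\infty$, uniformly in large $r$. If $t^r\ge t_0$, then $u^r\ge r^2t_0/K^r\to\infty$. So (5.2) remains valid, and the rest of the proof is unchanged.

## Appendix: The Choquet–Deny lemma

The following is a special case of the theorem of Choquet and Deny [3]. The short proof is a known one, which we recall from Raugi [13].

**Lemma A.1.** *Let $\pi$ be a probability measure on $\mathbb R$ without atoms. If $h$ is bounded and continuous and $h=\pi*h$, then $h$ is constant.*

*Proof.* Let
$$
D(u)=\int\big(h(u-v)-h(u)\big)^2\pi(dv)=(\pi*h^2)(u)-h(u)^2.
$$
Since $h(u-v)-h(u)=\int\big(h(u-s-v)-h(u-s)\big)\pi(ds)$, Jensen's inequality gives $D\le\pi*D$. Therefore, for every $n$,
$$
nD\le\sum_{k=0}^{n-1}\pi^{*k}*D=\pi^{*n}*h^2-h^2\le\sup h^2.
$$
Hence $D\equiv0$. By continuity, every point in the support of $\pi$ is a period of $h$. The periods thus form an uncountable closed subgroup of $\mathbb R$, which must be all of $\mathbb R$. ∎
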